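# Radii of convergence and $G$-functions. On a conjecture of André

Claude

*Autonomous unpublished manuscript*

### Introduction

Can a $G$-function be recognized from its radii of convergence? If $g$ is a $G$-function with coefficients in a number field, its $v$-adic radii of convergence $R_v(g)$, capped at 1, have a non-zero product [A1, p. 126]. André conjectured that, conversely, every holonomic series with this property is a $G$-function. He counted this among the principal open problems of the theory [A2, 3.1.3].

We show that the conjecture is false as stated, and then that it is very nearly true. The main result (3.1.1) is that *for a differential system of order $r$ and degree $d$ over $\overline{\mathbb Q}$, the conjecture holds for all solutions at all algebraic points, apart from at most $9r^4d$ points.* This bound depends neither on heights nor on fields of definition, and its order of growth in $d$ is optimal. The hypothesis can even be weakened to $R_v>p^{-1/(rp)}$ for almost all $v$.

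We also prove a corrected form of the conjecture which has no exceptions (4.1.1). *A holonomic series, convergent at the infinite places, is a $G$-function if and only if its exponents at the origin are rational and, outside a thin set of places, it is bounded by $\exp(p^\varepsilon)$ on the open disc of radius $p^{-\varepsilon/p}$.* Here $\varepsilon>0$ is explicit.

One question is left open. We do not know whether André's original hypothesis suffices at those of the finitely many exceptional points where the exponents are rational.

Two classical results are close to ours. By work of Bombieri and André [Bo], [A1], the generic radii of a *full basis* of solutions control denominators. By Chudnovsky's theorem [CC], the *denominators* of one solution control the generic radii of its minimal equation. The first result rests on the estimate of Dwork and Robba [DR2], which does not apply to an individual solution (cf. [P]). We prove a substitute for that estimate which does apply, outside a number of residue discs bounded independently of $p$. A determinant built on many points at once then absorbs these discs.

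### Plan

1. The conjecture and a counterexample
2. A dichotomy for $p$-adic solutions
3. The conjecture outside a finite set of points
4. A $p$-adic characterization of $G$-functions

N.B. Throughout, $K$ is a number field and $n_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$. For a finite place $v$, we write $p$ for its residue characteristic and $O_v$ for the ring of integers of $K_v$, and we take $|p|_v=1/p$. Vectors carry the maximum norm. For a set $\Sigma$ of finite places, put

$$\mu_\Sigma(x)=\sum_{v\in\Sigma,\ p\le x}n_v\frac{\log p}{p}.$$

We call $\Sigma$ *thin* if $\mu_\Sigma$ is bounded. This notion is unaffected by enlarging $K$. The estimates of Chebyshev and Mertens give

$$\sum_{p\le x}\log x=O(x),\qquad \mu_\Sigma(x)\le\log x+O(1),\qquad \mu_\Sigma(cx)=\mu_\Sigma(x)+O_c(1).$$

# 1. The conjecture and a counterexample

1.1. For a series $y=\sum y_n(z-\xi)^n$ with coefficients in $K$ or $K^r$, put

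$$h(y,n)=\sum_{v\ \text{finite}}n_v\log\max(1,|y_0|_v,\dots,|y_n|_v).$$

Suppose that $y$ is holonomic and has a positive radius of convergence at each infinite place. Then $y$ is a $G$-function, or a vector of $G$-functions, exactly when $h(y,n)=O(n)$. It is one in Siegel's broad sense exactly when $h(y,n)=o(n\log n)$.

PROPOSITION 1.1.1. *The series $g=\sum_{n\ge0}z^n/(n^2+1)$ is holonomic, and $R_v(g)=1$ at every place of $\mathbb Q$. It is not a $G$-function, even in the broad sense.*

*Proof.* With $\theta=z\frac d{dz}$, we have $(\theta^2+1)g=1/(1-z)$. The radii equal 1 because $(n^2+1)^{-1}\le|n^2+1|_v\le n^2+1$.

Let $P_n$ be the product of the numbers $i^2+1$ for $1\le i\le n$, and let $D_n$ be their least common multiple. None of them is divisible by 4 or by a prime $p\equiv3\pmod 4$. If $p\equiv1\pmod4$, at most $2\lfloor n/p^e\rfloor+2$ of them are divisible by $p^e$, so that

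$$v_p(P_n)\le2v_p(n!)+2v_p(D_n).$$

By Mertens' theorem for the progression $1 \bmod 4$,

$$2\log n!\le\log P_n\le n\log n+2\log D_n+O(n).$$

Hence $h(g,n)=\log D_n\ge\frac12n\log n-O(n)$. Q.E.D.

The counting argument goes back to Chebyshev, and the true order of $\log D_n$ is found in [Ci]. That such hypergeometric series are not $G$-functions is well known [Ga]. The point here is only that their radii do not reveal it.

*Remarks* 1.2. i) For every integer $s$, the series $\sum n!^sz^n/(n^2+1)$ likewise contradicts the version of the conjecture for Gevrey order $s$ [A2, 3.4.1].

ii) One system can give counterexamples at many points. Let $P$ be a polynomial of degree $e$ with simple roots. The vector $(g\circ P,(\theta g)\circ P,1)$ satisfies a system $P(P-1)y'=By$ of order 3, with $B$ polynomial of degree at most $2e$. At each root $\xi$ of $P$, the substitution $P$ is invertible in $O_v[[z-\xi]]$ for almost all $v$. So the expansion of $g\circ P$ at $\xi$ is again a counterexample.

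# 2. A dichotomy for $p$-adic solutions

2.1. Consider a system

$$(*)\qquad Qy'=By,\qquad Q\in K[z]\text{ monic},\quad B\in M_r(K[z]),$$

where $Q$ and $B$ have degree at most $d$, and $d\ge1$. A point $\xi$ is *ordinary* if $Q(\xi)\ne0$. A *solution at $\xi$* is a column of power series in $z-\xi$ satisfying $(*)$.

Call a finite place $v$ *admissible* if it is unramified over $\mathbb Q$ and $Q,B$ are $v$-integral. In this section we fix such a place and omit the subscript $v$ from absolute values.

THEOREM 2.1.1. *There are at most $r^2d$ residue classes of $O_v$, called degenerate, with the following property. Let $\xi\in O_v$ lie outside them, with $|Q(\xi)|=1$, and let $y$ be a solution at $\xi$. Then either $R_v(y)\le p^{-1/(rp)}$, or*

$$(2.1.2)\qquad |y^{(n)}(\xi)|\le p^{\,r-1-\lfloor n/p\rfloor}\,|y(\xi)|\quad\text{for all }n\ge0.$$

A solution satisfying (2.1.2) will be called *tame*. Since $v_p(n!)\le\lfloor n/p\rfloor+n/(p^2-p)$, its Taylor coefficients satisfy

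$$(2.1.3)\qquad |y_n|\le p^{\,r-1+n/(p^2-p)}\,|y_0|.$$

*Proof.* Give $K_v(z)$ the Gauss norm, and let $\mathcal O$ be its valuation ring. It is the localization of $A=O_v[z,1/Q]$ at the prime $(p)$, and $\mathcal O\cap A[1/p]=A$.

On row vectors $x\in K_v(z)^r$, define

$$\nabla x=x'+xB/Q,\qquad T=\nabla^p/p.$$

Then $(xy)'=(\nabla x)y$ for every solution $y$. The ring $A$ and its localizations are stable under $f\mapsto f^{(i)}/i!$, and Leibniz's rule gives

$$T(fx)-fTx=\sum_{i=1}^p\frac{(p-1)!}{(p-i)!}\,\frac{f^{(i)}}{i!}\,\nabla^{p-i}x.$$

Therefore, if $\Lambda$ is a $\nabla$-stable module over one of these rings, so is $\Lambda^+=\Lambda+T\Lambda$. It is generated by the generators of $\Lambda$ together with their images under $T$. The operation $\Lambda\mapsto\Lambda^+$ preserves inclusions, and commutes with sums, with multiplication by $p$ and with localization.

Put $\Lambda_{-1}=0$, $\Lambda_0=A^r$, and $\Lambda_{j+1}=\Lambda_j^+$ for $j\ge0$. Then $p\Lambda_{j+1}\subset\Lambda_j$ for $j\ge 0$. The module $\Lambda_j$ is generated by the vectors $T^ie$, where $i\le j$ and $e$ is a standard basis vector. By induction on $n$, the vector $Q^n\nabla^ne$ is polynomial of degree at most $nd$.

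LEMMA 2.1.4. *There is a non-zero polynomial $\varphi\in(O_v/p)[z]$, with at most $r^2d$ distinct roots, such that*

$$\Lambda_j\subset\Lambda_{j-1}+p\Lambda_{j+r}\qquad(j\ge r)$$

*after localization at any prime of $A$ which contains $p$ and at which $\varphi$ does not vanish.*

The images of $\mathcal O\Lambda_{-1},\dots,\mathcal O\Lambda_r$ form a chain of $r+2$ subspaces in the $r$-dimensional space $\mathcal O\Lambda_r/p\mathcal O\Lambda_r$. Two consecutive ones coincide. So for some $k$ with $0\le k\le r$,

$$\Lambda_k\subset\mathcal O\Gamma,\qquad\text{where }\Gamma=\Lambda_{k-1}+p\Lambda_r.$$

After multiplication by $Q^{pr}$, our generators of $\Gamma$ and $\Lambda_k$ become polynomial vectors of degree at most $prd$. Choose $r$ of the generators of $\Gamma$ which form an $\mathcal O$-basis of $\mathcal O\Gamma$. Their determinant is a power of $p$ times a polynomial $f\in O_v[z]$, with $f\not\equiv0\pmod p$ and $\deg f\le pr^2d$.

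By Cramer's rule, the coordinates of a generator of $\Lambda_k$ in this basis lie in $f^{-1}K_v[z]$. They also lie in $\mathcal O$, hence in $f^{-1}O_v[z]$. Thus $f$ kills the module $E=(\Lambda_k+\Gamma)/\Gamma$.

The module $E$ is killed by $p$, and $\nabla$ acts on it. Its annihilator in $A/p$ is therefore a non-zero ideal stable under $d/dz$. Let $\varphi$ be a polynomial prime to $Q$ which generates this ideal. Then $\varphi$ divides $\varphi'$, so $\varphi'=0$ and $\varphi$ is a polynomial in $z^p$. Since $\varphi$ divides $f \bmod p$, it has at most $r^2d$ distinct roots.

Wherever $\varphi$ does not vanish, we have $\Lambda_k\subset\Lambda_{k-1}+p\Lambda_r$. Applying $\Lambda\mapsto\Lambda^+$ to this inclusion $j-k$ times proves the lemma.

LEMMA 2.1.5. *Let $(u_j)_{j\ge0}$ be a non-decreasing sequence of non-negative numbers such that*

$$u_j\le pu_{j-1}\quad(j\ge1),\qquad u_j\le\max(u_{j-1},\,u_{j+r}/p)\quad(j\ge r).$$

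*Then either $u_j\le p^{r-1}u_0$ for all $j$, or there are indices $j_0<j_1<\cdots$ with*

$$j_i\le j_0+ir,\qquad u_{j_i}>u_{j_i-1},\qquad u_{j_i}\ge p^iu_{j_0}.$$

If the sequence is constant from the index $r-1$ on, we are in the first case. Otherwise $u_{j_0}>u_{j_0-1}$ for some $j_0\ge r$, and then $u_{j_0+r}\ge pu_{j_0}$. Let $j_1$ be the least index with $u_{j_1}=u_{j_0+r}$, and repeat the argument from $j_1$. This proves the lemma.

We return to the theorem. Declare the roots of $\varphi$ degenerate, and put

$$u_j=\max_{x\in\Lambda_j}|x(\xi)y(\xi)|=\max_{i\le j}\ p^i\,|y^{(pi)}(\xi)|.$$

By 2.1.4 at the prime $(p,z-\xi)$, Lemma 2.1.5 applies to this sequence. In its first case $y$ is tame, because $\nabla^n\Lambda_0\subset p^{\lfloor n/p\rfloor}\Lambda_{\lfloor n/p\rfloor}$. In its second case, for $j=j_i$,

$$|y_{pj}|\ge p^j|y^{(pj)}(\xi)|=u_j\ge p^iu_{j_0}.$$

Since $j\le j_0+ir$, this gives $R_v(y)\le p^{-1/(rp)}$. Q.E.D.

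We record two estimates for later use. Let $y$ be a solution at $\xi\in O_v$, with $|Q(\xi)|=1$ and $|y(\xi)|\le1$. Since $\nabla^n\Lambda_j\subset\Lambda_j\cap p^{\lfloor n/p\rfloor}\Lambda_{j+\lfloor n/p\rfloor}$, we have

$$(2.1.6)\qquad |(xy)^{(n)}(\xi)|\le1\qquad\text{for }x\in\Lambda_0,$$

$$(2.1.7)\qquad |(xy)^{(n)}(\xi)|\le p^{\,r-1-\lfloor n/p\rfloor}\qquad\text{for }x\in\textstyle\bigcup_j\Lambda_j,\ \text{if $y$ is tame}.$$

2.2. *Good and bad places.* Let $V\subset K(z)^r$ be a $\nabla$-stable subspace of codimension $m\ge1$. The module $V\cap K[z]^r$ is a direct summand of $K[z]^r$. We may therefore choose polynomial matrices $\Pi$ and $\Xi$, of sizes $r\times m$ and $m\times r$, such that

$$\Xi\Pi=I_m,\qquad V=\{x:x\Pi=0\}.$$

Then $x-x\Pi\Xi\in V$ for all $x$. Suppose that $v$ is admissible and that $\Pi,\Xi$ are $v$-integral. Put $U_j=\max_{x\in\Lambda_j}|x\Pi|$, so that $U_0=1$. We call $v$ *good for $V$* if the sequence $(U_j)$ is bounded, and *bad for $V$* otherwise.

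PROPOSITION 2.2.1. i) *If $v$ is good, then $U_j\le p^{r-1}$ for all $j$. Moreover, every solution annihilated by $V$ at a point $\xi\in O_v$ with $|Q(\xi)|=1$ is tame.*

ii) *If $v$ is bad, then $U_j\ge p^{j/r}$ for all $j$.*

*Proof.* By 2.1.4 at the prime $(p)$, Lemma 2.1.5 applies to $(U_j)$. This gives the bound in i). For $x\in\Lambda_j$ we then have $xy=x\Pi\Xi y$ with $x\Pi\Xi\in p^{1-r}A^r$, so $y$ is tame.

If $v$ is bad, the same lemma gives $\limsup U_j^{1/j}\ge p^{1/r}$. Write $U_j=p^a$. Then $\mathcal O\Lambda_j\subset p^{-a}\mathcal O\Lambda_0+K_v(z)V$. Applying $\Lambda\mapsto\Lambda^+$ to this $i$ times gives $U_{i+j}\le U_iU_j$. By Fekete's lemma, $\inf_{j\ge 1} U_j^{1/j}=\lim U_j^{1/j}\ge p^{1/r}$. Q.E.D.

*Remarks* 2.3. i) Degenerate classes do occur. For an integer $N\ge 1$, the equation $y''=zy'-2Ny$ has the polynomial solution

$$\sum_{i\le N}\frac{2^i(-N)_i}{(2i)!}\,z^{2i}.$$

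For odd $p$, its leading coefficient has absolute value $p^{N/(p-1)+O(\log N)}$. This violates (2.1.3) when $N$ is large.

ii) Dwork and Robba [DR1] showed that an operator factors according to radii of convergence, outside finitely many residue discs. The growth of individual solutions is studied in [O]. What we need in addition is uniformity in $p$. Up to a unit, $T$ is Berthelot's divided power of level one [Be].

# 3. The conjecture outside a finite set of points

3.1. We keep the system $(*)$, and consider solutions with algebraic coefficients.

THEOREM 3.1.1. *There is a set $\mathcal E\subset\overline{\mathbb Q}$, consisting of the roots of $Q$ and at most $8r^4d$ other points, such that for $\xi\in\overline{\mathbb Q}\setminus\mathcal E$ and every solution $y$ at $\xi$, the following are equivalent:*

a) *the components of $y$ are $G$-functions;*

b) $\prod_vR_v(y)\ne0$;

c) $R_v(y)>p^{-1/(rp)}$ *for all finite $v$ outside a thin set.*

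*Proof.* The implication a) ⇒ b) was recalled in the introduction, and b) ⇒ c) is immediate. For c) ⇒ a), put $k=8r^3d$. Since a finite union of thin sets is thin, it suffices to prove the following.

PROPOSITION 3.1.2. *Let $Y_1,\dots,Y_s$ be non-zero solutions at distinct ordinary points $\xi_1,\dots,\xi_s$, all defined over $K$, with $s>rk$. Let $\Sigma$ be the set of finite places at which some $R_v(Y_j)$ is at most $p^{-1/(rp)}$. Then for at least one $j$,*

$$h(Y_j,n)=O\big(n\,(1+\mu_\Sigma(n))\big).$$

We begin with a zero estimate. It is a form of the Wronskian argument behind Fuchs's relation (cf. [BB]).

LEMMA 3.1.3. *Let $x\in K[z]^r$ have degree at most $D$. Then*

$$\sum_{j:\ xY_j\ne0}\max\big(0,\ \operatorname{ord}_{\xi_j}(xY_j)-r\big)\le r(D+rd).$$

Let $W$ be the smallest $\nabla$-stable subspace of $K(z)^r$ containing $x$, and let $t$ be its dimension. The vectors $x_i=Q^i\nabla^ix$ for $0\le i<t$ form a basis of $W$, and they are polynomial of degree at most $D+rd$. Express them by a polynomial matrix $M$ in terms of a basis $(b_l)$ of the $K[z]$-module $W\cap K[z]^r$. The non-zero polynomial $\det M$ divides every $t\times t$ minor of the $x_i$. So its degree is at most $r(D+rd)$.

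Suppose that $xY_j\ne0$. Since $Q\nabla b_l\in W\cap K[z]^r$, the non-zero vector $(b_lY_j)_l$ satisfies a differential system with no pole at $\xi_j$. It therefore does not vanish at $\xi_j$. But $M(b_lY_j)_l=(x_iY_j)_i$ vanishes there to order at least $\operatorname{ord}_{\xi_j}(xY_j)-r$. Multiplying by the adjugate of $M$, we see that $\det M$ vanishes to at least the same order. This proves the lemma.

We now prove 3.1.2.

*Choice of a quotient.* For a set $J$ of indices, put

$$V_J=\{x\in K(z)^r: xY_j=0\text{ for all }j\in J\}.$$

Start with $J=\{1,\dots,s\}$. If some $x\notin V_J$ has $xY_j\ne0$ for at most $k$ indices $j\in J$, delete those indices, and repeat. Each step increases $\dim V_J$, so there are at most $r$ steps. Since $s>rk$, we end with a non-empty set $J$ such that

$$(3.1.4)\qquad\text{every }x\notin V_J\text{ has }xY_j\ne0\text{ for more than }k\text{ indices }j\in J.$$

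The subspace $V=V_J$ is proper and $\nabla$-stable. Take $m,\Pi,\Xi$ as in 2.2, and let $S$ be the set of places that are bad for $V$.

*The determinant.* Let $D$ be a large even integer, and put $N=\lfloor rD/(k+1)\rfloor+c_0$, where $c_0$ is a constant. To each $\lambda\in K[z]^m$ of degree less than $D$, associate the first $N$ Taylor coefficients of $\lambda\Xi Y_j$ at $\xi_j$, for all $j\in J$.

For $c_0$ large enough, this linear map is injective. Indeed, a non-zero $\lambda$ has $\lambda\Xi\notin V$. If it lay in the kernel, then 3.1.3 and (3.1.4) would give

$$(k+1)(N-r)\le r(D+\deg\Xi+rd),$$

which is false. Let $\Delta$ be a non-zero $mD\times mD$ minor of the matrix of this map in the monomial basis. We estimate $\Delta$ at every place, with implied constants independent of $D$ and $v$.

Set aside a finite set of places, including the infinite ones, so that at all the others:

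- $v$ is admissible;
- $\Pi$, $\Xi$, the $\xi_j$ and the $Y_j(\xi_j)$ are integral;
- the $Q(\xi_j)$ and the differences $\xi_i-\xi_j$ for $i\ne j$ are units.

At the places set aside, the $Y_j$ have positive radii of convergence, so $\log|\Delta|_v\le O(D^2)$. At the others, (2.1.6) shows that the entries of the matrix are at most $|(N-1)!|_v^{-1}$. In particular, the places with $p\ge N$ have $|\Delta|_v\le1$.

If $p<N$ and $v$ is good, then 2.2.1 i) and (2.1.7) bound the entries by $p^{r-1+N/(p^2-p)}$. These places contribute at most $O(D^2)$ in total to $\sum n_v\log|\Delta|_v$.

If $p<N$ and $v$ is bad, we have in any case

$$(3.1.5)\qquad\log|\Delta|_v\le rDN\,\frac{\log p}{p-1}.$$

*The gain at a bad place outside $\Sigma$.* Let $v\in S\setminus\Sigma$ with $p<N$, and put $l=\lfloor D/(4pd)\rfloor$. By 2.2.1 ii), some generator $x=T^ie$ of $\Lambda_l$ satisfies $|x\Pi|_v=p^a$ with $a\ge l/r$. Put

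$$\lambda_v=p^aQ^{pi}\,x\Pi\cdot\prod_{j\in J,\ \xi_j\text{ degenerate}}(z-\xi_j)^N.$$

This vector lies in $O_v[z]^m$ and is non-zero modulo $p$. The product has at most $r^2d$ factors, so for large $D$,

$$\deg\lambda_v\le D/4+r^2dN+\deg\Pi\le3D/8+O(1)\le D/2.$$

The vectors $z^b\lambda_v$ for $0\le b<D/2$ have degree less than $D$ and are independent modulo $p$. They therefore belong to a basis of the lattice spanned over $O_v$ by the monomials. Passing to this basis does not change $|\Delta|_v$.

Consider the corresponding $D/2$ columns. At a degenerate $\xi_j$, their entries vanish. At any other $\xi_j$, the solution $Y_j$ is tame by 2.1.1, and $z^b\lambda_v\Xi Y_j=p^a\tilde xY_j$ for some $\tilde x\in\Lambda_l$. By (2.1.7), these columns have entries at most $p^{r-1-a}|(N-1)!|_v^{-1}$.

Since $a\ge D/(4rpd)-1$, the estimate (3.1.5) improves to

$$\log|\Delta|_v\le-\eta D^2\,\frac{\log p}p+O\Big(D\log p+D^2\,\frac{\log p}{p^2}\Big),\qquad\eta=\frac1{8rd}-\frac{r^2}{k+1}>0.$$

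*Conclusion.* The product formula now gives

$$0\le-\eta D^2\mu_{S\setminus\Sigma}(N)+O\big(D^2(1+\mu_\Sigma(N))\big).$$

Hence $\mu_S(n)=O(1+\mu_\Sigma(n))$. For $j\in J$, apply (2.1.6) at the bad places and at the places with $p>n$, and apply (2.1.3) at the remaining good places. We obtain

$$h(Y_j,n)\le n\mu_S(n)+O(n).$$

This proves 3.1.2, and with it the theorem. Q.E.D.

3.2. *Application: points of large degree.* The ordinary points at which some solution satisfies c) but not a) are permuted by $\operatorname{Gal}(\overline{\mathbb Q}/K)$. This gives a case of the conjecture with a hypothesis that can be checked.

COROLLARY 3.2.1. *André's conjecture holds for every solution of $(*)$ at every point $\xi$ with $[K(\xi):K]>8r^4d$.*

*Remarks* 3.3. i) By 1.2 ii), the implication b) ⇒ a) can fail at $d/2$ points when $r=3$. So the size of $\mathcal E$ must grow linearly with $d$.

ii) The implication c) ⇒ a) can fail at ordinary points. Take $y=\exp(P^2)$, where $P$ has $e$ simple roots, so that $r=1$ and $d=2e-1$. At each root, $R_v(y)=p^{-1/(2p-2)}>p^{-1/p}$ for almost all $v$, and $y$ is not a $G$-function.

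# 4. A $p$-adic characterization of $G$-functions

4.1. Let $g=\sum a_nz^n\in K[[z]]$ be a non-zero holonomic series, with a positive radius of convergence at each infinite place. Let

$$L=\sum_{i=0}^rq_i(z)\theta^i$$

be an operator of minimal order annihilating $g$. We take the $q_i\in K[z]$ coprime and of degree less than $d$, with $q_r$ monic.

The *exponents* of $g$ are the roots of the non-zero polynomial $I(X)=\sum q_i(0)X^i$. The origin may be an ordinary, a regular singular or an irregular singular point. Put

$$\varepsilon=\frac1{32r^4d}.$$

THEOREM 4.1.1. *The series $g$ is a $G$-function if and only if its exponents are rational and, for all finite $v$ outside a thin set,*

$$(4.1.2)\qquad|a_n|_v\le\exp(p^\varepsilon)\,p^{\varepsilon n/p}\quad\text{for all }n\ge0.$$

André's hypothesis already implies that, outside a thin set, $|a_n|_v\le C_v\,p^{\varepsilon n/p}$ for some constant $C_v$. Apart from the rationality of the exponents, the theorem asks only for a weak bound on $C_v$.

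*Proof.* The minimal operator of a $G$-function has rational exponents, by the theorem of André, Chudnovsky and Katz [A1], [DGS]. We may thus assume throughout that the exponents are rational.

The column $y=(g,\theta g,\dots,\theta^{r-1}g)$ satisfies $\theta y=Cy$, where $C$ is the companion matrix of $L$. This is a system $(*)$ with $Q=zq_r$. We apply 2.2 with $V=0$ and $\Pi=\Xi=I_r$, and write $S$ for the set of bad places.

LEMMA 4.1.3. *The series $g$ has a positive radius of convergence at every finite place. There is a constant $c\ge2$ such that, for almost all $v$ and all $n\ge1$:*

i) $|a_n|_v\le1$ *if* $p>cn$;

ii) $|a_n|_v\le(cn)^r\,p^{\,rn/(p-1)}$;

iii) $|a_n|_v\le(cn)^r\,p^{\,r-1+rn/(p^2-p)}$ *if $v$ is good.*

Fix a positive integer $n_0$ larger than all the exponents. Choose $c$ so that the numerator of $i-\alpha$ is at most $ci$, for every exponent $\alpha$ and every $i>n_0$. The equation $Lg=0$ expresses $I(n)a_n$ in terms of the preceding coefficients. For almost all $v$ this gives

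$$|a_n|_v\le\prod_{n_0<i\le n}\ \prod_\alpha|i-\alpha|_v^{-1},$$

where the exponents are counted with multiplicity. At the other finite places, the same bound holds up to a factor $e^{O(n)}$.

For fixed $\alpha$, the power $p^e$ divides at most $n/p^e+1$ of the numbers $i-\alpha$, and it divides none of them if $p^e>cn$. This proves the first assertion, together with i) and ii).

Assertion iii) is a variant, adapted to our notion of a good place, of a theorem of Christol and Dwork [CD]. We may suppose that there are infinitely many good places. At each of them $|\nabla^{pr}e|_v\le p^{-r}U_r<1$ for every standard basis vector $e$, so the $p$-curvature is nilpotent. By Katz's theorem [DGS, III.6.1], nilpotence for infinitely many primes forces all singularities to be regular. Thus $q_r(0)\ne0$, and $I/q_r(0)$ is the characteristic polynomial of $C(0)$.

Let $v$ be a good place at which $q_r(0)$ is a unit and the exponents and $a_0,\dots,a_{n_0}$ are integral. Put

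$$A_0=O_v[z,1/q_r],\qquad\mathcal L=\bigcup_j\mathcal O\Lambda_j,\qquad\mathcal P=\mathcal L\cap A_0[1/p]^r.$$

By 2.2.1 i), we have $A_0^r\subset\mathcal P\subset p^{1-r}A_0^r$. The module $\mathcal L$ is stable under $\nabla$ and $T$. Hence $\mathcal P$ is stable under $\Theta=z\nabla$, and also under

$$\binom{\Theta-\alpha}p=\sum_{i=0}^p\binom{-\alpha}{p-i}\frac{z^i\nabla^i}{i!}.$$

Given $n>n_0$, put $f=\prod_\alpha f_\alpha$, where

$$f_\alpha(X)=\binom{X-\alpha}p\ \text{ if }p\mid n-\alpha,\qquad f_\alpha(X)=X-\alpha\ \text{ otherwise}.$$

Then $v_p(f(n))=\sum_\alpha\max(0,v_p(n-\alpha)-1)$.

Modulo $z$, the operator $\Theta$ acts through $C(0)$, and $I$ divides $f$. By the Cayley–Hamilton theorem,

$$f(\Theta)\mathcal P\subset\mathcal P\cap zA_0[1/p]^r=z\mathcal P.$$

The last equality holds because $z$ is a unit of $\mathcal O$.

Let $w_n$ be the largest absolute value of the coefficient of $z^n$ in $xy$, as $x$ runs over $\mathcal P$. The identity $f(\theta)(xy)=(f(\Theta)x)y$ gives $|f(n)|_v\,w_n\le w_{n-1}$. Also $w_{n_0}\le p^{r-1}$ and $|a_n|_v\le w_n$. Counting as before, but now only the powers $p^e$ with $e\ge2$, we obtain iii).

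LEMMA 4.1.4. *For all large multiples $n$ of $4r$,*

$$\mu_S(n)\le8r^3d\,\frac{h(g,n)}n+O(1).$$

This is a form of Chudnovsky's theorem at finite order (cf. [A2, 2.4] and [Le]). We obtain the constant from a determinant like that of §3.

The components of $y$ are linearly independent over $K(z)$. By Shidlovskii's lemma [Sh, Ch. 3], there is a constant $c_1$ such that $\operatorname{ord}_0(\lambda y)<rD+c_1$ for every non-zero $\lambda\in K[z]^r$ of degree less than $D$. So the map sending $\lambda$ to the first $rD+c_1$ coefficients of $\lambda y$ has a non-zero $rD\times rD$ minor $\Delta$.

Take $n=2rD$ with $D$ large and even. At a finite place, the entries of $\Delta$ are at most $H_v=\max(1,|a_0|_v,\dots,|a_n|_v)$. At an infinite place, $\log|\Delta|_v\le O(D^2)$.

For $v\in S$, put $l=\lfloor D/(2pd)\rfloor$. Choose a generator $T^ie$ of $\Lambda_l$ of norm $p^a$, with $a\ge l/r$. The vector $\lambda_v=p^aQ^{pi}T^ie$ lies in $O_v[z]^r$, is non-zero modulo $p$, and has degree at most $D/2$. Moreover

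$$\lambda_vy=p^aQ^{pi}\cdot\frac{(pi)!}{p^i}\cdot\frac{(ey)^{(pi)}}{(pi)!},$$

so its first $rD+c_1$ coefficients are at most $p^{-a}H_v$. Using the columns $z^b\lambda_v$ for $0\le b<D/2$, as in §3, we get

$$\log|\Delta|_v\le rD\log H_v-\frac{Dl}{2r}\log p.$$

The product formula yields

$$\frac{D^2}{4rd}\,\mu_S(D)\le rD\,h(g,n)+O(D^2),$$

which proves the lemma.

*Necessity.* If $g$ is a $G$-function, then $S$ is thin by 4.1.4. For good $v$ with $p$ large, 4.1.3 iii) gives

$$\sup_n|a_n|_v\,p^{-\varepsilon n/p}\le p^{r-1}\sup_{n\ge1}\,(cn)^rp^{-\varepsilon n/(2p)}=O(p^{2r}).$$

This implies (4.1.2).

*Sufficiency.* Suppose that (4.1.2) holds outside a thin set $\Sigma$, and put $x=n^{1/(1+\varepsilon)}$. We bound $h(g,n)=\sum n_v\log H_v$ in three parts.

- The good places, together with any fixed finite set of places, contribute $O(n)$, by 4.1.3.
- Let $v\in S\setminus\Sigma$ with $e^{1/\varepsilon}\le p\le x$. Then $p^\varepsilon\le n/p$, so (4.1.2) gives $\log H_v\le2\varepsilon n(\log p)/p$.
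- At the remaining bad places we use 4.1.3 i) and ii).

Since $\Sigma$ is thin, the result is

$$\frac{h(g,n)}n\le2\varepsilon\,\mu_S(n)+r\big(\mu_S(n)-\mu_S(x)\big)+O(1).$$

Put $k=8r^3d$, so that $\varepsilon=1/(4kr)$ and $2k\varepsilon\le\frac12$. Combining the last inequality with 4.1.4 gives

$$kr\,\mu_S(x)\le\big(kr-\tfrac12\big)\mu_S(n)+O(1).$$

Hence, for all $x\ge2$,

$$\mu_S(x)\le(1-2\varepsilon)\,\mu_S(x^{1+\varepsilon})+O(1).$$

Iterating $i$ times, we find

$$\mu_S(x)\le\big((1-2\varepsilon)(1+\varepsilon)\big)^i\log x+O(1),$$

with a constant independent of $i$ and $x$. Letting $i\to\infty$ shows that $S$ is thin. By 4.1.3 we conclude that $h(g,n)\le rn\,\mu_S(cn)+O(n)=O(n)$. Q.E.D.

4.2. *Application: a gap for denominators.* Siegel's broad and strict definitions are expected to agree (cf. [A2, 2.4]). We obtain this when the broad condition is imposed one prime at a time.

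COROLLARY 4.2.1. *Let $g$ be as in 4.1, with rational exponents. Suppose that for some integer $b\ge1$ and all $n\ge1$, the denominator of $a_n$ divides*

$$b^{n}\cdot\operatorname{lcm}(1,\dots,bn)^b\cdot\lfloor\varepsilon n/2\rfloor!\,.$$

*Then $g$ is a $G$-function.*

Indeed, for odd $p\nmid b$ we have $|a_n|_v\le(bn)^b\,p^{3\varepsilon n/(4p)}$ for $n\ge 1$. Hence $\sup_n|a_n|_v\,p^{-\varepsilon n/p}=O(p^b)$, and 4.1.1 applies.

*Remark* 4.3. Suppose that a counterexample to André's conjecture with rational exponents exists. By 3.1.1, it sits at one of at most $9r^4d$ points of its equation. By 4.1.1, there is a non-thin set of places at which it converges beyond the radius $p^{-\varepsilon/p}$, yet exceeds $\exp(p^\varepsilon)$ on the disc of that radius. The polynomials of 2.3 i) behave in this way at any one odd prime, so no local estimate depending only on $r$ and $d$ can exclude it.
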